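\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\mean}[1]{\overline{#1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Regularity of the chemical potential and the free boundary for the Cahn--Hilliard equation with double obstacle potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

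\begin{abstract}
We study the Cahn--Hilliard equation with double obstacle potential in three dimensions. This is a fourth order free boundary problem with no comparison principle, whose energy estimates are supercritical for the continuity of the chemical potential. We show that every weak solution is regular outside finitely many bounded time intervals, and in particular for all large times. There the chemical potential is H\"older continuous in space and time, the order parameter has the optimal $C^{1,1}$ regularity, strict complementarity holds, and at every time the free boundary has the same structure as in the classical obstacle problem. For initial data of bounded energy, the total length of the exceptional intervals is at most proportional to the interfacial thickness. No assumption is made on the geometry of the pure phases.
\end{abstract}

\section{Introduction}\label{sec:intro}

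Blowey and Elliott \cite{BE} analysed the following model for phase separation in a deeply quenched binary mixture:
\begin{subequations}\label{CH}
\begin{alignat}{2}
\eps\,\pd_t\varphi&=\Delta\mu &&\quad\text{in }\Omega\times(0,\infty),\label{CH:a}\\
\mu&=-\eps^2\Delta\varphi-\varphi+\xi,\qquad \xi\in\pd I_{[-1,1]}(\varphi)&&\quad\text{in }\Omega\times(0,\infty),\label{CH:b}\\
0&=\pd_n\varphi=\pd_n\mu&&\quad\text{on }\pd\Omega\times(0,\infty).
\end{alignat}
\end{subequations}
The mixture occupies a bounded domain $\Omega\subset\R^3$, $\varphi$ is the order parameter, $\mu$ is the chemical potential, and $\eps>0$ is proportional to the interfacial thickness. The inclusion in \eqref{CH:b} means that $|\varphi|\le1$, that $\xi=0$ where $|\varphi|<1$, and that $\pm\xi\ge0$ where $\varphi=\pm1$. Time is measured on the scale of the Mullins--Sekerka flow.

The distinctive feature of \eqref{CH} is that the pure phases $\{\varphi=\pm1\}$ are attained. They are separated from the interfacial layer by a free boundary, and we denote the layer and its boundary by
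\[
\mathcal I(t):=\overline{\{|\varphi(t)|<1\}},\qquad \Gamma(t):=\Omega\cap\pd\{|\varphi(t)|<1\}.
\]
At a fixed time, \eqref{CH:b} is an elliptic obstacle problem with right-hand side $\mu+\varphi$. Caffarelli's theory \cite{Caf77,Caf98} describes $\Gamma(t)$ provided that $\mu(t)$ is H\"older continuous and that \emph{strict complementarity} holds, that is, $|\xi|=1+\mu\varphi$ is positive on the pure phases. We investigate when the evolution supplies these two properties.

With the Ginzburg--Landau energy
\[
E_\eps(\varphi):=\int_\Omega\frac\eps2|\nabla\varphi|^2+\frac1{2\eps}(1-\varphi^2)\dd x,
\]
solutions satisfy $\frac{\mathrm d}{\mathrm dt}E_\eps(\varphi)+\eps^{-2}\norm{\nabla\mu}_{L^2}^2=0$. Differentiating the equations in time leads, for positive times, to
\begin{equation}\label{known}
\mu\in L^\infty_{\mathrm{loc}}(H^1)\cap L^2_{\mathrm{loc}}(H^3),\qquad \varphi\in L^\infty_{\mathrm{loc}}(W^{2,6}).
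\end{equation}
Three difficulties arise in going further:
\begin{enumerate}
\item The rescaling adapted to the free boundary replaces $\mu$ by $\mu(rx,r^4t)$ and multiplies $\norm{\nabla\mu}_{L^2}$ by $r^{-1/2}$. Even a small dissipation rate therefore gives no direct information on small scales.
\item There is no comparison principle. Moreover $\mu$ is harmonic in the pure phases, so distant parts of the free boundary interact instantaneously.
\item Near a singular point of $\Gamma(t)$ a pure phase is a thin sheet, whose capacity can change arbitrarily fast. The limit problem at such a point is not linear.
\end{enumerate}
We address the first two by a blow-up argument which is global in space and time. It is in the spirit of Simon's proof of the Schauder estimates \cite{Simon}, and of the work of Abe and Giga \cite{AG} on the Stokes system, where the pressure plays a similar nonlocal role. For the third we prove a Liouville theorem for a fourth order problem of Signorini type. Its proof uses that the Dirichlet-to-Neumann symbol of $\pd_t+\Delta^2$ is a Bernstein function of $\pd_t$, which yields coercivity with a singular weight in time.

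Let us relate this to earlier work. Existence, uniqueness and the bounds $\mu\in L^\infty_{\mathrm{loc}}(H^1)$, $\varphi\in L^\infty_{\mathrm{loc}}(H^2)$ are proved in \cite{BE}. Regularity of the type \eqref{known}, also with convection, is found in Abels \cite{Abels} and Abels, Garcke and Giorgini \cite[Section 8]{AGG}. Caetano and Elliott \cite{CE} obtain $H^2$ regularity on evolving surfaces and leave finer regularity for future work. Numerical methods which track the pure phases are studied in \cite{BBG}. For a single time step of the penalised problem, Kahle \cite{Kahle} bounds the multiplier in $L^\infty$ under a structural assumption. By \eqref{known}, the elliptic theory can be applied at almost every time at which strict complementarity holds. This says nothing about the remaining times, which could be dense, and it does not prevent components of $\mathcal I(t)$ from appearing or disappearing. We know of no earlier result giving boundedness or continuity of $\mu$, or regularity of $\Gamma(t)$, on a time interval for general solutions in three dimensions.

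For the logarithmic potential, boundedness of $\mu$ amounts to strict separation of $\varphi$ from $\pm1$. This holds for positive times in two dimensions \cite{MZ}, and for large times in three dimensions by Abels and Wilke \cite{AW}. Our main theorem contains the obstacle counterpart of the latter result. The argument of \cite{AW} uses that equilibria stay away from $\pm1$, and so does not apply here. The second order double obstacle problem is treated by comparison arguments in \cite{ChE}. Different fourth order parabolic obstacle problems are studied in \cite{BHQ,NO}.

Section \ref{sec:main} contains the statements and Section \ref{sec:est} some elementary estimates. We prove the Liouville theorem in Section \ref{sec:liouville} and deduce an a priori estimate for a penalised problem in Section \ref{sec:apriori}. The main results are proved in Section \ref{sec:proofs}, and their limitations are discussed in Section \ref{sec:discussion}.

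\section{Main results}\label{sec:main}

\paragraph{Notation and useful preliminaries.}
We write $\mean f$ for the mean of $f$, $[f]_\alpha$ for its H\"older seminorm in space, and $H^2_N$ for the $H^2$ functions with zero normal derivative. For functions of mean zero, $(f,h)_*:=\int\nabla\mathcal Nf\cdot\nabla\mathcal Nh$, where $\mathcal N$ is the inverse of the Neumann Laplacian, and $\norm{\cdot}_*$ is the induced norm.

Besides linear elliptic theory \cite{GT}, we use two results on non-negative solutions of $\Delta u=f\mathbf 1_{\{u>0\}}$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} If $f$ is a positive constant and $u$ is a solution in $\R^3$, then $\{u=0\}$ is convex. See \cite{Caf98} and \cite[Chapter 5]{PSU}. The quadratic growth assumed there follows from Harnack's inequality once $u$ has a zero.
\item\label{O2} If $f$ is H\"older continuous and bounded below by a positive constant in a ball, then the free boundary is the disjoint union of a regular and a singular part. The regular part is relatively open and is locally a $C^{1,\beta}$ surface for some $\beta>0$. The singular part is contained in countably many $C^1$ submanifolds of dimension at most two. See \cite[Theorem 1.1]{FGS}.
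\end{enumerate}

\begin{assump}\label{ass}\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item $\Omega\subset\R^3$ is a bounded domain with smooth boundary, $\eps\in(0,1]$ and $\alpha\in(0,\frac12)$.
\item $\varphi_0\in H^1(\Omega)$, $|\varphi_0|\le1$, and $m:=\mean{\varphi_0}\in(-1,1)$.
\end{enumerate}
\end{assump}

By \cite{BE} there is a unique weak solution with $\varphi(0)=\varphi_0$. It satisfies $\mean{\varphi(t)}=m$ and, for every $T>0$,
\[
\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*)\cap L^2(0,T;H^2_N),\qquad \mu\in L^2(0,T;H^1).
\]
For $t>0$ it is locally bounded in $H^2_N$, so $\varphi$ is continuous on $\overline\Omega\times(0,\infty)$.

\begin{defn}\label{def:reg}
The solution is \emph{regular} on a time interval $I$, with constant $C$, if $\mu$ has a representative such that for all $s,t\in I$ and $x,y\in\overline\Omega$:
\begin{enumerate}[label=$(\mathrm{R\arabic*})$]
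\item\label{R1} $|\mu(x,t)|\le C$ and $|\mu(x,t)-\mu(y,s)|\le C\big(\eps^{-1}|x-y|+(\eps^{-3}|t-s|)^{1/4}\big)^\alpha$;
\item\label{R2} $1+\mu\varphi\ge1/C$ on $\{|\varphi(t)|=1\}$;
\item\label{R3} $\eps^2\norm{\nabla^2\varphi(t)}_{L^\infty}\le C$;
\item\label{R4} if $|t-s|\le\eps^3/C$, the Hausdorff distance of $\mathcal I(t)$ and $\mathcal I(s)$ is at most $C(\eps|t-s|)^{1/4}$;
\item\label{R5} $\Gamma(t)$ consists of a regular and a singular part as in \textup{\ref{O2}}.
\end{enumerate}
\end{defn}

\begin{thm}[Regularity outside finitely many intervals]\label{thm:main}
Under Assumption \ref{ass} there is a constant $C$, depending only on $\Omega$, $m$ and $\alpha$, and a set $\Sigma\subset[0,\infty)$ consisting of at most $1+C\eps^{-2}E_\eps(\varphi_0)$ closed intervals of length $\eps^3$, such that the solution is regular with constant $C$ on every interval in $[0,\infty)\setminus\Sigma$. In particular
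\[
|\Sigma|\le\eps^3+C\eps E_\eps(\varphi_0),
\]
and every weak solution is regular on $(T,\infty)$ for some finite $T$.
\end{thm}

The bound \ref{R3} is optimal, since $\eps^2\Delta\varphi$ jumps by $|\xi|\ge1/C$ across the regular part of $\Gamma(t)$. The second result needs no smallness, and also applies inside $\Sigma$.

\begin{thm}[Strict complementarity implies regularity]\label{thm:ae}
Under Assumption \ref{ass}, the following holds for almost every $t_0>0$. The function $\mu(t_0)$ is continuous on $\overline\Omega$, and if $1+\mu(t_0)\varphi(t_0)>0$ on $\{|\varphi(t_0)|=1\}$, then the solution is regular on an open interval containing $t_0$.
\end{thm}

\section{Useful estimates}\label{sec:est}

From now on we measure length in units of $\eps$ and time in units of $\eps^3$. Thus \eqref{CH} holds with $\eps=1$ on $D:=\eps^{-1}\Omega$. Constants may depend on $\Omega$, $m$ and $\alpha$, but not on $\eps$ unless we say so. We put $g:=-(\mu+\varphi)$, so that
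\[
g=\Delta\varphi-\xi,\qquad \Delta\varphi=g\,\mathbf 1_{\{|\varphi|<1\}}.
\]
A pair $(\phi,g)$ is said to satisfy $\mathrm{SC}(\Lambda)$ if $\mp g\ge1/\Lambda$ wherever $\pm\phi\ge1-1/\Lambda$.

We have $\norm{\pd_t\varphi}_*=\norm{\nabla\mu}_{L^2}$ and $\int_0^\infty\norm{\nabla\mu}_{L^2}^2\le\eps^{-2}E_\eps(\varphi_0)$. By monotonicity, $w=\varphi(\cdot+h)-\varphi$ satisfies $\frac{\mathrm d}{\mathrm dt}\norm w_*^2+\norm{\nabla w}_{L^2}^2\le\norm w_*^2$. Hence, for almost all $0<s<t$,
\begin{equation}\label{second}
\norm{\nabla\mu(t)}_{L^2}^2+\int_s^t\norm{\nabla\pd_t\varphi}_{L^2}^2\le e^{t-s}\norm{\nabla\mu(s)}_{L^2}^2 .
\end{equation}

To treat the boundary we use normal coordinates and even reflection. There is $r_0>0$ such that functions near any $x_0\in\overline D$ can be viewed as functions on $B_{r_0}\subset\R^3$, with $x_0$ at the origin. In such a \emph{chart} the Neumann Laplacian becomes the Laplace--Beltrami operator of a metric which is uniformly Lipschitz and is Euclidean at the origin. We still write $\Delta$ for it. Harnack's inequality and the $W^{2,p}$ estimates hold in charts with uniform constants.

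The inequality $\norm{f-\mean f}_{L^6}\le C\norm{\nabla f}_{L^2}$ is invariant under dilation of the domain. By local averaging, for $r\le r_0$,
\begin{equation}\label{interp}
\norm f_{L^\infty}\le C\big(r^{-1/2}\norm f_{L^6}+r^\alpha[f]_\alpha\big),\qquad
\norm f_{L^\infty}\le C\big(r^{-5/2}\norm f_*+r\norm{\nabla f}_{L^\infty}\big),
\end{equation}
with $\mean f=0$ in the second estimate. We also recall the non-degeneracy estimate, obtained by comparison with a multiple of $|x|^2$:
\begin{equation}\label{nondeg}
u(0)>0\ \text{ and }\ \Delta u\ge a>0\text{ in }B_\rho\cap\{u>0\}\quad\Longrightarrow\quad\sup_{B_\rho}u\ge ca\rho^2 .
\end{equation}

\begin{lemma}\label{lem:ell}
On a ball $B_{4\rho}$, in a chart or in $\R^3$, let $w,W\in H^1\cap L^\infty$ and $k\in L^\infty$ satisfy $w=-\Delta W$ and, weakly,
\begin{equation}\label{M}
\tfrac12\Delta(w^2)\ge|\nabla w|^2+kw .
\end{equation}
Then, for every $\sigma>0$,
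\begin{equation}\label{ell1}
\norm w_{L^\infty(B_{3\rho})}+\rho^{-1/2}\norm{\nabla w}_{L^2(B_{3\rho})}\le\sigma\rho^2\norm k_{L^\infty}+C_\sigma\rho^{-2}\osc W .
\end{equation}
If also $|k-\Delta w|\le C_0\rho^{-2}|w|$ on a ball of radius $\rho/C_0$ contained in $B_{3\rho}$, then
\begin{equation}\label{ell2}
\norm k_{L^\infty}\le C(C_0)\big(\osc k+\rho^{-4}\osc W\big).
\end{equation}
\end{lemma}

Note that \eqref{M} holds whenever $(\Delta w-k)w\ge0$, and so for differences of solutions of the obstacle problem or of its penalisation.

\begin{proof}
Let $\rho=1$ and $|W|\le A_0:=\osc W$. Take a cut-off function $\eta$ with $\eta=1$ on $B_{7/2}$, and let $A_1,A_2,A_3$ be the $L^2$ norms of $\eta\nabla W$, $\eta^2w$ and $\eta^3\nabla w$. Testing $w=-\Delta W$ with $\eta^2W$ and $\eta^4w$, and \eqref{M} with $\eta^6$, gives
\[
A_1^2\le CA_0(A_1+A_2),\qquad A_2^2\le CA_1(A_2+A_3),\qquad A_3^2\le CA_2(A_3+\norm k_{L^\infty}).
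\]
By Young's inequality, $A_2+A_3\le\sigma\norm k_{L^\infty}+C_\sigma A_0$ for every $\sigma$. For $\theta\in(0,\frac12)$ the function $z=w^2+\theta^4\norm k_{L^\infty}^2$ satisfies $\Delta z\ge-\theta^{-2}z$. The local maximum principle on balls of radius $\theta$ gives $z\le C\theta^{-3}A_2^2+C\theta^4\norm k_{L^\infty}^2$ in $B_3$, and \eqref{ell1} follows. Under the additional hypothesis, testing with a bump function in the small ball gives $\norm k_{L^\infty}\le\osc k+C\norm w_{L^\infty(B_3)}$. Now \eqref{ell1} with small $\sigma$ gives \eqref{ell2}.
\end{proof}

\begin{lemma}\label{lem:sc}
Let $\varphi\in H^2_N(D)$ and $\mu$ satisfy \eqref{CH:b}, with $\mean\varphi=m$. Then
\begin{equation}\label{meanmu}
|\mean\mu|\le C\big(1+|D|^{-1}\norm{\mu-\mean\mu}_{L^1}\big).
\end{equation}
Moreover, there is $\Lambda_0=\Lambda_0(\Omega,m)$ such that $\norm{\mu-\mean\mu}_{L^\infty}\le1/\Lambda_0$ implies that $(\varphi,g)$ satisfies $\mathrm{SC}(\Lambda_0)$.
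\end{lemma}

\begin{proof}
Test \eqref{CH:b} with $\varphi-m$ and use $\xi(\varphi-m)\ge(1-|m|)|\xi|$ and $\mean\mu=\mean\xi-m$. This gives \eqref{meanmu}. Thus, if $\norm{\mu-\mean\mu}_{L^\infty}\le1$, then $\Delta\varphi$ and $\nabla\varphi$ are uniformly bounded.

Suppose the second claim fails, by symmetry at the lower obstacle. Then there are domains $D_n$, uniformly Lipschitz functions $u_n=1+\varphi_n$ and positive numbers $\sigma_n\to0$ with $\min u_n\le\sigma_n$ and $1-\mu_n\le\sigma_n$. Hence
\begin{equation}\label{super}
\Delta u_n+u_n\le\sigma_n\quad\text{a.e. in }\{u_n<2\}.
\end{equation}
As $\mean{u_n}=1+m$, there is $x_n$ with $u_n(x_n)=\sigma_n^{1/5}$. Put $S_R:=D_n\cap B_R(x_n)$ and $v_n:=\min(u_n,1)$, so that $\Delta v_n\le\sigma_n$. The weak Harnack inequality along chains of charts and the Lipschitz bound give
\[
\big(\sup\nolimits_{S_R}v_n\big)^4\le C_R\big(\inf\nolimits_{S_R}v_n+\sigma_n\big).
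\]
So, for fixed $R$, $\sup_{S_R}u_n\to0$ and $\inf_{S_R}u_n/\sigma_n\to\infty$. Testing \eqref{super} with $\eta^2/u_n$, where $\eta$ is a cut-off function for $B_R(x_n)$, yields $\int\eta^2(1-\sigma_n/u_n)\le\int|\nabla\eta|^2$. Thus $|S_{R/2}|\le CR^{-2}|S_R|$ for large $n$. For large $R$ this contradicts the doubling inequality $|S_R|\le C|S_{R/2}|$, whose constant depends only on $\Omega$.
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

Let $K\ne\R^3$ be closed and convex, possibly empty. Let $0\le V\in L^\infty(\R^3)$, with $V=0$ unless $K=\emptyset$. We consider $U\in L^\infty_{\mathrm{loc}}(\R;H^1_{\mathrm{loc}}(\R^3))$ with $U(0)=0$, and $G\in C(\R^3\times\R)$, with the following properties. Here $w=U(t)-U(s)$ and $k=G(t)-G(s)$ for arbitrary $s,t\in\R$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $\pd_tU=-\Delta G$ and $\sup_t[G(t)]_\alpha<\infty$.
\item\label{L2} \eqref{M} holds in $\R^3$, $k=\Delta w-Vw$ in $\R^3\setminus K$, and $w=0$ in $\Int K$.
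\item\label{L3} $|w|\le C|t-s|^{1/2}$ and $|k|\le C|t-s|^{\alpha/4}$ for $|t-s|\le1$. If $V=0$, the second bound holds for all $s,t$.
\end{enumerate}

\begin{prop}\label{prop:liouville}
The function $G$ is constant.
\end{prop}

By Lemma \ref{lem:ell}, $w$ is bounded in $H^1$ on unit balls, uniformly for $|t-s|\le1$. We use the Phragm\'en--Lindel\"of principle in the following form: a non-negative subharmonic function on $\R^3$ which vanishes on a half-space and is $O(|x|^{1/2})$ at infinity is zero.

\subsection{Contact sets which are empty or have interior points}

\paragraph{Localisation in frequency.}
Let $\psi$ be a real Schwartz function of $t$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$. In this subsection we redefine $w:=\psi*U$ and $k:=\psi*G$. Since $\int\psi=0$, these are superpositions of time differences. So they are bounded and satisfy
\[
\pd_tw=-\Delta k\ \text{ in }\R^3,\qquad k=\Delta w-Vw\ \text{ in }\R^3\setminus K,\qquad w=0\ \text{ a.e. in }K.
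\]
Let $\zeta(t)=(1+\theta^2t^2)^{-1}$ with $\theta\in(0,1]$, so that $|\zeta'|\le\theta\zeta$, and let $|\cdot|_\zeta$ be the norm of $L^2(\R,\zeta\dd t)$. On functions with spectrum in $\operatorname{supp}\hat\psi$, both $\pd_t$ and $\pd_t^{-1}$ act as convolutions with Schwartz functions. They are therefore bounded for $|\cdot|_\zeta$, uniformly in $\theta$. With $W:=\pd_t^{-1}k$ we have $w=-\Delta W$ and $|\nabla W|_\zeta\le C|\nabla k|_\zeta$.

Put $e(x):=(|k|_\zeta^2+|w|_\zeta^2)^{1/2}$. For $R\ge1$ let $\eta$ be a cut-off function between $B_R$ and $B_{2R}$, and set
\[
\mathcal D:=\iint\zeta\eta^2|\nabla k|^2,\qquad
\mathcal E:=\iint\zeta\eta^2\big(|\nabla w|^2+Vw^2\big),\qquad
\mathcal R:=R^{-2}\int_{B_{2R}}e^2 .
\]
As $\pd K$ is locally Lipschitz, we may test $k=\Delta w-Vw$ with $\zeta\eta^2w$ and with $\zeta\eta^2\pd_tw$. This gives
\begin{align*}
\mathcal E&=-\iint\zeta\,\nabla(\eta^2k)\cdot\nabla W-2\iint\zeta\eta w\,\nabla\eta\cdot\nabla w,\\
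\iint\zeta\,\nabla(\eta^2k)\cdot\nabla k&=\frac12\iint\zeta'\eta^2\big(|\nabla w|^2+Vw^2\big)-2\iint\zeta\eta\,\pd_tw\,\nabla\eta\cdot\nabla w .
\end{align*}
Hence $\mathcal E\le C(\mathcal D+\mathcal R)$ and $\mathcal D\le C\theta\mathcal E+C_\theta\mathcal R$. We fix $\theta$ so small that $\mathcal D+\mathcal E\le C\mathcal R$. Testing $w=-\Delta W$ with $\zeta\eta^2w$ then gives $\iint\zeta\eta^2w^2\le C\mathcal R$. Finally we test $k=\Delta w-Vw$ with $\zeta\eta^2d^2k$, where $d:=\min(1,\dist(\cdot,K))$. Altogether,
\begin{equation}\label{cacc}
\int_{B_R}|\nabla e|^2+d^2e^2\le CR^{-2}\int_{B_{4R}}e^2 .
\end{equation}
Also, $e$ is bounded, and it is subharmonic in $\Int K$, where $w=0$ and $k$ is harmonic.

\paragraph{Blow-down.}
Suppose that $e\not\equiv0$, and let $R_n$ maximise $R^{-4}\int_{B_R}e^2$ over $R\ge n$. Let $e_n$ be the multiple of $e(R_n\,\cdot)$ with $\int_{B_1}e_n^2=1$. Then $\int_{B_R}e_n^2\le R^4$ for $R\ge1$. By \eqref{cacc}, a subsequence converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$ to some $e_\infty\not\equiv0$.

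If $K=\emptyset$, then \eqref{cacc} forces $e_\infty=0$. Otherwise we may assume $0\in K$, and $R^{-1}K$ decreases to a closed convex cone $K_\infty\ne\R^3$. By \eqref{cacc}, $e_\infty=0$ outside $K_\infty$, and $e_\infty$ is subharmonic in $\Int K_\infty$. Being non-negative and in $H^1_{\mathrm{loc}}$, it is subharmonic in $\R^3$. It is thus $O(|x|^{1/2})$, and vanishes by the Phragm\'en--Lindel\"of principle. This contradiction shows that $e\equiv0$.

\paragraph{The zero frequency.}
Since $\psi$ was arbitrary, $G$ is a polynomial in $t$. By \ref{L1} and \ref{L3}, $G=G_0(x)+bt$ with $b\in\R$, and $U=tv$ with $v=-\Delta G_0$ bounded. If $V=0$, then $b=0$ by \ref{L3}. Otherwise $b=\Delta v-Vv$ in $\R^3$, and testing with $\eta^2v$ and $\eta^2$ gives
\[
\int\eta^2Vv^2\le CR^{1+\alpha},\qquad |b|R^3\le CR+CR^{2+\alpha/2}.
\]
So again $b=0$. Now \eqref{ell1} with $k=0$ gives $|v|\le C\rho^{\alpha-2}$ in $B_{3\rho}$ for every $\rho$. Thus $G_0$ is harmonic and sublinear, hence constant.

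\subsection{Contact sets contained in a plane}

In the remaining case $V=0$, and we may assume that $K\subset\{x_3=0\}$. Fix $h\in(0,1]$ and put
\[
W(t):=\int_t^{t+h}G,\qquad w:=U(\cdot+h)-U=-\Delta W,\qquad k:=G(\cdot+h)-G=\pd_tW .
\]
It suffices to show that $W$ is constant. For $Z=(x',t)\in\R^2\times\R$ let $\norm Z:=|x'|+|t|^{1/4}$, and let $Q_R:=\{|x'|<R,\ |t|<R^4\}$. A subscript $r$ or $\delta$ denotes mollification in $(x',t)$, with a fixed non-negative kernel rescaled from $Q_1$ to $Q_r$ or $Q_\delta$.

\paragraph{Reduction to the plane.}
Let $f$ be the trace of $w$ on $\{x_3=0\}$. It is bounded, and bounded in $H^{1/2}$ on unit discs. With \ref{L3} this gives, for every unit disc $B'$ and every time,
\begin{equation}\label{freg}
\norm{f(\cdot-Z)-f}_{L^2(B')}\le C\norm Z^{1/2}.
\end{equation}
The distribution $k-\Delta w$ lies in $L^\infty(H^{-1}_{\mathrm{loc}})$ and is supported in the plane. Hence there is $\lambda$, bounded in $H^{-1/2}$ on unit discs uniformly in time, such that
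\begin{equation}\label{signorini}
\pd_tW+\Delta^2W=2\lambda\otimes\delta_{\{x_3=0\}},\qquad\langle\lambda(t),\eta^2f(t)\rangle\le0\quad\text{for }\eta\in C_c^\infty(\R^2).
\end{equation}
The inequality is a restatement of \eqref{M}.

By \ref{L1} and \ref{L3}, $W$ oscillates by at most $Cr^\alpha$ on any parabolic cylinder of size $r$. We claim that
\begin{equation}\label{low}
|\lambda_r|\le Cr^{\alpha-3},\qquad|f_r|\le Cr^{\alpha-2}.
\end{equation}
The first bound follows by testing \eqref{signorini} at scale $r$. For the second, fix $(x',t)$ and consider $y(x_3):=(\pd_3^2+2\Delta')W_r$ on $(0,r)$, where $\Delta'$ is the tangential Laplacian. We have $y''=-(\pd_t+\Delta'^2)W_r=O(r^{\alpha-4})$, and the averages of $y$ against bump functions of width comparable to $r$ are $O(r^{\alpha-2})$. Hence $y=O(r^{\alpha-2})$, and the same holds for $f_r=\Delta'W_r|_{x_3=0}-y(0)$.

\paragraph{The Dirichlet-to-Neumann operator.}
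For $p\in\R^2$, $\Re s\ge0$ and $(s,p)\ne0$, define $\ell(s,p)$ by
\begin{equation}\label{symbol}
\frac1{\ell(s,p)}=\frac1\pi\int_\R\frac{|p|^2+z^2}{s+(|p|^2+z^2)^2}\dd z .
\end{equation}
By partial fractions,
\begin{equation}\label{symbol2}
\ell(s,p)=\frac{\sqrt2\,q}{\sqrt{|p|^2+q}},\qquad q:=\sqrt{s+|p|^4}.
\end{equation}
The symbol $\ell(i\tau,p)$ is smooth away from the origin, is parabolically homogeneous of degree one, and has positive real part. Thus
\begin{equation}\label{ellipt}
\Re\ell(i\tau,p)\ge c\big(|p|+|\tau|^{1/4}\big).
\end{equation}
Let $L$ be the corresponding Fourier multiplier and $(P_j)_{j\in\mathbb Z}$ a parabolic Littlewood--Paley decomposition in $(x',t)$. The kernel $\Theta_j$ of $L_j:=LP_j$ has vanishing moments, and
\begin{equation}\label{kernel}
\int|\Theta_j(Z)|\,\norm Z^a\dd Z\le C_a2^{j(1-a)}\qquad(a\ge0).
\end{equation}
So $L=\sum_jL_j$ is defined on smooth functions which are bounded together with their derivatives.

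The symbol of $\pd_t+\Delta^2$ does not vanish on the spectrum of $P_jW$. Solving \eqref{signorini} for $P_jW$ and taking the trace of $-\Delta P_jW$ gives $P_j\lambda=L_jf$, by \eqref{symbol}. Hence $\lambda_\delta-Lf_\delta$ is a bounded function with spectrum in $\{0\}$, that is, a constant. Its mollification at scale $r$ tends to zero as $r\to\infty$, by \eqref{low} and \eqref{kernel}. Therefore
\begin{equation}\label{dtn}
\lambda_\delta=Lf_\delta\qquad\text{for all }\delta>0 .
\end{equation}

\begin{lemma}\label{lem:coercive}
For real $y\in C_c^\infty(\R^2\times\R)$ and $r>0$,
\[
\iint y\,Ly\ge\frac cr\iint|y-y_r|^2,\qquad
\iint_{t<0}|t|^{-1/2}\,y\,Ly\ge c\iint_{t<0}|t|^{-3/4}y^2 .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{ellipt} and Plancherel's theorem. For the second we take the Fourier transform in $x'$ and fix $p\ne0$. By \eqref{symbol}, $1/\ell(\cdot,p)$ is a Stieltjes function. The reciprocal of a non-zero Stieltjes function is a Bernstein function \cite[Theorem 7.3]{SSV}. As $\ell$ is sublinear in $s$, this means that
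\[
\ell(s,p)=|p|+\int_0^\infty(1-e^{-s\sigma})\,\Pi_p(\mathrm d\sigma)
\]
with a non-negative measure $\Pi_p$. Consequently, for complex $v\in C_c^\infty(\R)$,
\[
2\Re\big(\bar v\,\ell(\pd_t,p)v\big)\ge\ell(\pd_t,p)|v|^2,
\]
as in the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}. The Laplace transform of $t^{-1/2}$ is $\sqrt{\pi/s}$. Therefore
\[
2\Re\int_{-\infty}^0|t|^{-1/2}\,\bar v\,\ell(\pd_t,p)v\dd t\ge\sqrt\pi\int_{-\infty}^0\Phi_p(|t|)\,|v|^2\dd t,
\]
where $\Phi_p$ is the inverse Laplace transform of $s^{-1/2}\ell(s,p)$.

By \eqref{symbol2}, $\ell$ is holomorphic in $\mathbb C\setminus(-\infty,0]$ and $|\ell|\le\sqrt{2|q|}$. Deforming the inversion contour onto the negative axis, we find
\[
\Phi_p(t)=\frac1\pi\int_0^\infty e^{-zt}z^{-1/2}\Re\ell(-z+i0,p)\dd z .
\]
If $z<|p|^4$, then $q>0$ and $\ell>0$. If $z>|p|^4$, then $q=i|q|$ and $\arg\ell\in[\frac\pi4,\frac\pi2)$. So $\Phi_p(1)$ is a positive continuous function of $p\in\R^2$, and it tends to infinity with $|p|$ by Fatou's lemma. By homogeneity $\Phi_p(t)=t^{-3/4}\Phi_{t^{1/4}p}(1)\ge ct^{-3/4}$. Integration in $p$ completes the proof.
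\end{proof}

\paragraph{Localisation.}
Let $R\ge2$ and let $\eta$ be a cut-off function between $Q_{2R}$ and $Q_{3R}$. Let $\omega$ be one of the weights $\omega_0=1$ and $\omega_1=|t|^{-1/2}\mathbf 1_{\{t<0\}}$. We write $\norm\cdot_\omega$ for the norm of $L^2(Q_{3R},\omega)$ and put $N_\omega:=\sup_Z\norm{f(\cdot+Z)}_\omega<\infty$. We have
\[
[L_j,\eta]f_\delta(X)=\int\Theta_j(Z)\big(\eta(X-Z)-\eta(X)\big)f_\delta(X-Z)\dd Z
\]
and $|\eta(X-Z)-\eta(X)|\le C\min(1,\norm Z/R)$. So \eqref{kernel} gives
\[
\norm{[L_j,\eta]f_\delta}_\omega\le C\min(2^j,R^{-1})N_\omega .
\]
For $2^j\ge R^8$ we instead add and subtract $f_\delta(X)$ under the integral. Using \eqref{freg} and $|L_j\eta|\le C2^{-j}R^{-2}$, we obtain the bound $CR^22^{-j/2}$. Summation over $j$ yields
\[
\norm{[L,\eta]f_\delta}_\omega\le CR^{-1}(N_\omega\log R+1).
\]
As $\delta\to0$, $f_\delta$ and $\lambda_\delta$ converge locally in $L^a(H^{1/2})$ and $L^a(H^{-1/2})$, respectively, for every finite $a$. So the limit of $\iint\omega\eta^2f_\delta\lambda_\delta$ is non-positive, by \eqref{signorini}. With \eqref{dtn} we conclude that
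\begin{equation}\label{local}
\limsup_{\delta\to0}\iint\omega\,\eta f_\delta\,L(\eta f_\delta)\le C\,\frac{\log R}R\,(N_\omega^2+1).
\end{equation}
The same estimate holds for every translate of $f$.

Let $r=\theta R/\log R$ with a small fixed $\theta$. The first part of Lemma \ref{lem:coercive}, \eqref{local} and \eqref{low} give
\[
N_{\omega_0}^2\le C\theta(N_{\omega_0}^2+1)+CR^6r^{2\alpha-4},\qquad\text{so}\qquad N_{\omega_0}^2\le CR^{2+2\alpha}(\log R)^4 .
\]
Next let $J(R):=\sup_Z\iint_{Q_R\cap\{t<0\}}|t|^{-3/4}f(\cdot+Z)^2$, which is finite. Splitting the time integral at $|t|=r^4$ shows that $N_{\omega_1}^2\le CrJ(R)+r^{-2}N_{\omega_0}^2$. The second part of Lemma \ref{lem:coercive} and \eqref{local} now give
\[
J(R)\le C\theta J(R)+C\,\frac{\log R}R\big(r^{-2}N_{\omega_0}^2+1\big),\qquad\text{so}\qquad J(R)\le CR^{2\alpha-1}(\log R)^7 .
\]
Since $J$ is non-decreasing and $\alpha<\frac12$, we have $f=0$, and then $\lambda=0$. Thus $W$ is a tempered solution of $\pd_tW+\Delta^2W=0$ in $\R^4$. It is a polynomial, and by its growth it is constant. This proves Proposition \ref{prop:liouville}. \qed

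\section{An a priori estimate for the penalised problem}\label{sec:apriori}

For $\kappa\in(0,1]$ let $\beta_\kappa(s):=\kappa^{-2}\big(\max(s-1,0)+\min(s+1,0)\big)$. For a given function $F$ we consider, with Neumann conditions for $\phi$ and $g+F$,
\begin{equation}\label{P}
\pd_t\phi=-\Delta(g+F),\qquad g=\Delta\phi-\beta_\kappa(\phi).
\end{equation}
If $|g|\le A$, the maximum principle gives $|\beta_\kappa(\phi)|\le A$, and therefore
\begin{equation}\label{basic}
|\phi|\le1+A\kappa^2,\qquad|\Delta\phi|\le2A,\qquad|\nabla\phi|\le C(A).
\end{equation}

\begin{prop}\label{prop:apriori}
For every $\Lambda\ge1$ there are $\delta_0,C>0$, independent of $\eps$ and $\kappa$, with the following property. Let $(\phi,g)$ be a continuous solution of \eqref{P} on $\overline D\times\R$ with $g\in L^\infty(\R;C^{1/2})$, which satisfies $\mathrm{SC}(\Lambda)$ at all times. Suppose that, for some function $g_1=g_1(x)$ and all $t$,
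\[
\norm{F(t)}_{C^{1/2}}\le\Lambda,\qquad\norm{g_1}_{C^{1/2}}\le\Lambda,\qquad\norm{g(t)-g_1}_{L^\infty}\le\delta_0 .
\]
Then $\sup_t[g(t)]_\alpha\le C$.
\end{prop}

\begin{proof}
Otherwise there are solutions satisfying the hypotheses with $\delta_0=1/n$, and with $X_n:=\sup_t[g_n(t)]_\alpha\to\infty$. We pass to subsequences without comment. After a translation in time there are $x_n,y_n$ such that, with $r_n:=|x_n-y_n|$ and $a_n:=X_nr_n^\alpha$,
\[
\tfrac12a_n\le|g_n(x_n,0)-g_n(y_n,0)|\le2/n+\Lambda r_n^{1/2}.
\]
As $g_n$ is bounded, $r_n\to0$, and hence $a_n\to0$. By symmetry let $\phi_n(x_n,0)\le0$. We may assume that $M_n:=g_n(x_n,0)\to M$ and $\gamma_n:=\kappa_n/r_n\to\gamma\in[0,\infty]$. In a chart centred at $x_n$ put
\[
u_n:=\frac{1+\phi_n(r_nx,r_n^4t)}{r_n^2},\qquad U_n:=\frac{u_n-u_n(\cdot,0)}{a_n},\qquad G_n:=\frac{g_n(r_nx,r_n^4t)-M_n}{a_n},
\]
and $\tilde F_n:=a_n^{-1}\big(F_n(r_nx,r_n^4t)-F_n(0,r_n^4t)\big)$. The rescaled metrics converge to the Euclidean metric in $W^{1,\infty}_{\mathrm{loc}}$. Moreover $|\tilde F_n|\le CX_n^{-1}|x|^{1/2}$, and
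\begin{equation}\label{blow}
\pd_tU_n=-\Delta(G_n+\tilde F_n),\qquad[G_n(t)]_\alpha\le C,\qquad\osc_{B_C}G_n(\cdot,0)\ge\tfrac12 .
\end{equation}

\emph{Step 1: the contact set becomes stationary.} By \eqref{basic}, $\Delta u_n$ is bounded. Estimate \eqref{ell1} with $w=a_nU_n(t)$ and $k=\Delta w$ shows that $u_n-u_n(\cdot,0)\to0$ locally uniformly. In particular the upper obstacle is inactive on compact sets, where
\[
M_n+a_nG_n=\Delta u_n-\gamma_n^{-2}\min(u_n,0).
\]
So $w_n:=U_n(t)-U_n(s)$ and $k_n:=G_n(t)-G_n(s)$ satisfy
\begin{equation}\label{diff}
k_n=\Delta w_n-V_nw_n,\qquad0\le V_n\le\gamma_n^{-2}.
\end{equation}
Here $V_n=0$ where $u_n(t),u_n(s)>0$, and $V_n=\gamma_n^{-2}$ where $u_n(t),u_n(s)\le0$.

We now define $K$ and $V$. If $\gamma=\infty$, let $K=\emptyset$ and $V=0$. If $\gamma<\infty$, then $u_n\ge-C$. By Harnack's inequality, either $u_n\to\infty$ locally uniformly, and we again let $K=\emptyset$ and $V=0$, or $u_n$ converges locally uniformly to a function $u(x)\in W^{2,2}_{\mathrm{loc}}$. In the latter case $\mathrm{SC}(\Lambda)$ gives $M_n+a_nG_n\ge1/\Lambda$ on compact sets, so $M>0$. There are then two possibilities.
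\begin{itemize}
\item If $\gamma>0$, then $\Delta u=M+\gamma^{-2}\min(u,0)$. Since $M\neq0$, the set $\{u=0\}$ is null. Let $K=\emptyset$ and $V=\gamma^{-2}\mathbf 1_{\{u<0\}}$.
\item If $\gamma=0$, then $u\ge0$ and $\Delta u=M\mathbf 1_{\{u>0\}}$. Let $V=0$ and $K=\{u=0\}$, which is convex by \ref{O1}. By \eqref{nondeg}, for large $n$ we have $u_n\le0$, and so $V_n=\gamma_n^{-2}$, on any compact subset of $\Int K\times\R$.
\end{itemize}
In all cases $V_n\to V$ almost everywhere and locally boundedly outside $K$.

\emph{Step 2: the limit on the time scale $r_n^4$.} Assume that $K\ne\R^3$. Let $x\notin\Int K$ and $\rho>0$, with $\rho\le1$ if $0<\gamma<\infty$. By convexity, $B_{3\rho}(x)\setminus K$ contains a closed ball of radius $\rho$. On this ball $V_n\le C\rho^{-2}$ for large $n$. Both parts of Lemma \ref{lem:ell} apply, and give
\begin{equation}\label{timeholder}
\rho^{-2}|w_n|+|k_n|\le C\rho^\alpha\quad\text{in }B_{3\rho}(x),\qquad|t-s|\le\rho^4,
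\end{equation}
for large $n$, uniformly for $s,t$ in a compact interval. They also give a bound for $w_n$ in $H^1(B_{3\rho}(x))$.

By the Aubin--Lions lemma, $U_n\to U$ strongly in $L^2_{\mathrm{loc}}$ and weakly in $L^2_{\mathrm{loc}}(H^1_{\mathrm{loc}})$. Also $G_n\to G$ weakly-$*$ in $L^\infty_{\mathrm{loc}}$. By \eqref{blow} and \eqref{timeholder}, the latter convergence is locally uniform on $(\R^3\setminus\Int K)\times\R$.

In $\Int K$ we have $w_n=\gamma_n^2(\Delta w_n-k_n)\to0$ weakly. So $U=0$ there, and $G(t)$ is harmonic there for almost every $t$. The bounds \ref{L3} hold outside $\Int K$ by \eqref{timeholder}. (If $0<\gamma<\infty$ and $V=0$, the bound for $|t-s|>1$ follows by applying \eqref{ell2} to the limit.) They extend to $\Int K$ by the Phragm\'en--Lindel\"of principle for $(|G(t)-G(s)|-C|t-s|^{\alpha/4})_+$. In particular $G$ is continuous. Inequality \eqref{M} follows from \eqref{diff} by lower semicontinuity, since $w_n$ converges strongly. Thus \ref{L1}--\ref{L3} hold, and $G$ is constant by Proposition \ref{prop:liouville}. If $\Int K=\emptyset$, this contradicts \eqref{blow}.

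\emph{Step 3: the interior of the contact set.} It remains to treat $\Int K\ne\emptyset$, including $K=\R^3$. Then $\gamma=0$. Put
\[
H_n(t):=G_n(\gamma_n^2t),\qquad Z_n(t):=\int_0^t(G_n+\tilde F_n)(\gamma_n^2s)\dd s,\qquad v_n(t):=U_n(\gamma_n^2t)=-\gamma_n^2\Delta Z_n(t).
\]
On compact subsets of $\Int K\times\R$, equation \eqref{diff} reads
\begin{equation}\label{fast}
H_n(t)-H_n(0)=\Delta v_n(t)+\Delta Z_n(t).
\end{equation}
Fix a ball $B_{4\rho}\Subset\Int K$ and a bounded time interval. Testing \eqref{fast} with a bump function, and using \eqref{ell1}, we obtain
\[
\norm{H_n(t)-H_n(0)}_{L^\infty(B_{4\rho})}\le C+C\norm{v_n(t)}_{L^\infty(B_{3\rho})},
\]
\[
\norm{v_n(t)}_{L^\infty(B_{3\rho})}\le\sigma\norm{H_n(t)-H_n(0)}_{L^\infty(B_{4\rho})}+C_\sigma\gamma_n^2 .
\]
Hence $H_n$ is locally bounded and $v_n\to0$ locally uniformly. By \eqref{fast}, the spatial H\"older bound and Step 2, $H_n$ converges locally uniformly in $\R^4$ to a continuous function $H$. It satisfies $[H(t)]_\alpha\le C$, solves $\pd_tH=\Delta H$ in $\Int K\times\R$, and equals the constant $G$ elsewhere.

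If $K=\R^3$, the spatial differences of $H$ are bounded entire solutions of the heat equation, hence constant. So $H(\cdot,0)$ is affine and sublinear, hence constant. Otherwise, after a rigid motion, $K\subset\{x_3\ge0\}$. Then $|H-G|$ is a subsolution of the heat equation in this half-space and is bounded by $Cx_3^\alpha$. Comparison with the solution of the Dirichlet problem starting from $Cx_3^\alpha$ at time $-T$ gives $|H(x,0)-G|\le Cx_3T^{(\alpha-1)/2}$ for all $T>0$. So $H(\cdot,0)$ is again constant. Both cases contradict \eqref{blow}.
\end{proof}

\section{Regularity of weak solutions}\label{sec:proofs}

\subsection{Approximation}

Let $t_1>0$ be a time at which \eqref{CH} holds with $\mu(t_1)\in H^2_N$, and put $\varphi_1:=\varphi(t_1)$ and $g_1:=g(t_1)$. Let $\phi_1^\kappa\in H^2_N$ solve
\[
-\Delta\phi_1^\kappa+\phi_1^\kappa+\beta_\kappa(\phi_1^\kappa)=\varphi_1-g_1 .
\]
The functions $\varphi_1\pm\kappa^2\norm{g_1}_{L^\infty}$ are a super- and a subsolution. It follows that $\phi_1^\kappa\to\varphi_1$ in $C^1(\overline D)$ as $\kappa\to0$. Moreover
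\[
g_1^\kappa:=\Delta\phi_1^\kappa-\beta_\kappa(\phi_1^\kappa)=g_1+\phi_1^\kappa-\varphi_1\in H^2_N .
\]
Let $(\phi^\kappa,g^\kappa)$ be the solution of \eqref{P} for $t\ge t_1$ with $F=\varphi$ and initial value $\phi_1^\kappa$. It exists and is unique because $\beta_\kappa$ is Lipschitz.

For any solution of \eqref{P} with $g+F\in H^2_N$ initially, and with $\pd_tF\in L^2_{\mathrm{loc}}(L^2)$ of mean zero, we have
\begin{align}
\tfrac{\mathrm d}{\mathrm dt}\norm{\pd_t\phi}_*^2+\norm{\nabla\pd_t\phi}_{L^2}^2&\le\norm{\pd_tF}_*^2,\label{app1}\\
\tfrac{\mathrm d}{\mathrm dt}\norm{\pd_t\phi}_{L^2}^2&\le C\big(\kappa^{-4}\norm{\pd_t\phi}_{L^2}^2+\norm{\pd_tF}_{L^2}^2\big),\label{app2}
\end{align}
in integrated form, starting from the value $\pd_t\phi=-\Delta(g+F)$. These follow from the continuous dependence estimates in $\norm\cdot_*$ and in $L^2$, applied to time differences. For the second, one tests the two equations with the differences of $\phi$ and of $g+F$, as in \cite[Section 5]{GL}. The initial difference quotient is estimated in the same way, by comparison with the constant function of time given by the initial value.

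By \eqref{app1}, $\phi^\kappa$ is bounded in $H^1(t_1,T;H^1)$ and $\nabla(g^\kappa+\varphi)$ in $L^\infty(t_1,T;L^2)$, uniformly in $\kappa$. The mean of $g^\kappa$ is bounded as in \eqref{meanmu}, and $\norm{\beta_\kappa(\phi^\kappa)}_{L^2}\le\norm{g^\kappa}_{L^2}$. Any limit therefore solves \eqref{CH} with the term $-\varphi$ in \eqref{CH:b} regarded as given. This monotone problem has $(\varphi,\mu)$ as its only solution. Hence, as $\kappa\to0$,
\begin{equation}\label{conv}
\phi^\kappa\to\varphi\ \text{ in }C([t_1,T];L^2),\qquad g^\kappa\to g\ \text{ weakly-$*$ in }L^\infty(t_1,T;H^1).
\end{equation}

\subsection{A regularity criterion}

\begin{prop}\label{prop:crit}
For every $\Lambda\ge1$ there are $\delta,C>0$, independent of $\eps$, with the following property. Suppose that $(\varphi_1,g_1)$ satisfies $\mathrm{SC}(\Lambda)$, that $\norm{g_1}_{C^{1/2}}\le\Lambda$, and that for all $t\in[t_1,t_2]$ and all sufficiently small $\kappa$,
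\begin{equation}\label{small}
\norm{\varphi(t)}_{C^{1/2}}\le\Lambda,\qquad\norm{\nabla(g^\kappa(t)-g_1^\kappa)}_{L^2}+\norm{\phi^\kappa(t)-\phi_1^\kappa}_*\le\delta .
\end{equation}
Then the solution is regular on $[t_1,t_2]$ with constant $C$.
\end{prop}

\begin{proof}
\emph{Step 1: a continuity argument.} Fix a small $\kappa$. For $t_*\in[t_1,t_2]$ let $F=\varphi$ on $(t_1,t_*)$, and $F=-g_1^\kappa$ at all other times. Let $(\phi,\hat g)$ be the solution of \eqref{P} on $\R$ which equals $(\phi_1^\kappa,g_1^\kappa)$ for $t\le t_1$. It agrees with $(\phi^\kappa,g^\kappa)$ on $[t_1,t_*]$. For $t\ge t_*$, the quantity $\norm{\nabla(\hat g-g_1^\kappa)}_{L^2}=\norm{\pd_t\phi}_*$ is non-increasing by \eqref{app1}. So is $\norm{\phi-\phi_1^\kappa}_*$, since the flow is a contraction and $\phi_1^\kappa$ is stationary. Hence the second bound in \eqref{small} holds for $(\phi,\hat g)$ at all times.

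Consider
\[
Y(t_*):=\sup_{t\in\R}\norm{\hat g(t)-g_1^\kappa}_{L^\infty},\qquad Y(t_1)=0 .
\]
We claim that $Y$ is continuous. For this claim constants may depend on $\kappa$, $D$ and the solution. By \eqref{app1} and Poincar\'e's inequality, $\pd_t\phi\in L^2(\R;L^2)$. By \eqref{app2}, $\pd_t\phi$ is bounded in $L^2$, and so $\hat g$ and $\phi$ are bounded in $H^2\subset C^{1/2}$, uniformly in $t$ and $t_*$. Two solutions belonging to $t_*<t_*'$ differ in $\norm\cdot_*$ by at most $C(t_*'-t_*)$ up to time $t_*'$, and by contraction also afterwards. Interpolation gives the claim.

Let $\delta_0\le1/(4\Lambda)$ be admissible in Proposition \ref{prop:apriori} for the constant $2\Lambda$. Suppose that $Y(t_*)\le\delta_0$. By \eqref{basic} and \eqref{interp}, $\norm{\phi-\phi_1^\kappa}_{L^\infty}\le C\delta^{2/7}$. For small $\delta$ and $\kappa$ it follows that $(\phi,\hat g)$ satisfies $\mathrm{SC}(2\Lambda)$. Proposition \ref{prop:apriori} gives $[\hat g(t)]_\alpha\le C$.

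Let $c(t)$ be the mean of $\hat g(t)-g_1^\kappa$. By Sobolev's inequality, $\norm{\hat g-g_1^\kappa-c}_{L^6}\le C\delta$. The Lipschitz function $\varphi_1$ takes the value $m$, so there is a ball of fixed radius on which $|\phi|,|\phi_1^\kappa|<1$. There $\hat g-g_1^\kappa=\Delta(\phi-\phi_1^\kappa)$, and testing with a bump function gives $|c|\le C\delta^{2/7}$. By \eqref{interp}, $Y(t_*)\le\delta_0/2$ if $\delta$ is small enough. By continuity, $Y(t_2)\le\delta_0/2$.

We let $\kappa\to0$ and use \eqref{conv}. For almost all $t\in[t_1,t_2]$, we find that $\norm{g(t)}_{C^\alpha}\le C$ and that $(\varphi(t),g(t))$ satisfies $\mathrm{SC}(2\Lambda)$. We discard a further null set, so that $\Delta\mu=\pd_t\varphi=0$ almost everywhere on $\{|\varphi|=1\}$ at the remaining times.

\emph{Step 2: continuity in time.} Let $s,t$ be two such times, with $\rho:=|t-s|^{1/4}$ small, and let $x\in\mathcal I(t)$. By \eqref{nondeg} and Harnack's inequality, $B_\rho(x)$ contains a ball of radius $c\rho$ on which $1-|\varphi(t)|\ge c\rho^2$. We apply Lemma \ref{lem:ell} with
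\[
w=\varphi(t)-\varphi(s),\qquad k=g(t)-g(s),\qquad W=-\int_s^t\mu .
\]
First, \eqref{ell1} gives $|w|\le(C\sigma+C_\sigma\rho^\alpha)\rho^2\le c\rho^2/2$. So $|\varphi(s)|<1$ on the small ball, which proves \ref{R4}. On this ball $k=\Delta w$, and \eqref{ell2} gives $|k(x)|\le C\rho^\alpha$. Thus $|\mu(t)-\mu(s)|\le C\rho^\alpha$ on $\mathcal I(t)\cup\mathcal I(s)$, a set which is not empty. On its complement $\mu(t)-\mu(s)$ is harmonic with zero Neumann data on $\pd D$, so the bound holds in all of $\overline D$. This proves \ref{R1}.

For the continuous representative of $\mu$, \eqref{CH:b} and $\mathrm{SC}(4\Lambda)$ hold at every time. Hence \ref{R2} holds, and the proof of \ref{R4} applies to all $s,t$.

\emph{Step 3: the obstacle problem at a fixed time.} Let $x$ have small distance $d>0$ from $\{|\varphi(t)|=1\}$. Harnack's inequality gives $1-|\varphi|\le Cd^2$ on $D\cap B_d(x)$, where $\Delta\varphi=g$. The Schauder estimates, with the Neumann condition near $\pd D$, give $|\nabla^2\varphi(x)|\le C$. At larger distances they apply directly, and $\nabla^2\varphi=0$ almost everywhere on the pure phases. This is \ref{R3}. Finally, \ref{R5} is \ref{O2} applied locally to $1\pm\varphi(t)$.
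\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\delta_1>0$ be small. We call an integer $j\ge1$ \emph{good} if $\int_{j-1}^j\norm{\nabla\mu}_{L^2}^2\le\delta_1^2$. At most $\delta_1^{-2}\eps^{-2}E_\eps(\varphi_0)$ integers are not good. Let $j$ be good. By \eqref{second}, on $(j-\frac12,j+2)$,
\[
\norm{\nabla\mu}_{L^\infty(L^2)}+\norm{\nabla\pd_t\varphi}_{L^2(L^2)}\le C\delta_1 .
\]
By \eqref{meanmu} and Sobolev's inequality, $|\Delta\varphi|\le1+|\mu|$ is then bounded in $L^6$ on every chart. So $\norm{\varphi(t)}_{C^{1/2}}\le C$ on this interval.

Since $\norm v_{L^2}^2\le\norm v_*\norm{\nabla v}_{L^2}$ for $v$ of mean zero, we can choose $t_1\in(j-\frac12,j-\frac14)$ with $\norm{\nabla\mu(t_1)}_{L^2}+\norm{\Delta\mu(t_1)}_{L^2}\le C\delta_1$. Elliptic regularity in charts gives $\norm{\mu(t_1)-\mean{\mu(t_1)}}_{C^{1/2}}\le C\delta_1$. By Lemma \ref{lem:sc}, $(\varphi_1,g_1)$ satisfies $\mathrm{SC}(\Lambda)$ and $\norm{g_1}_{C^{1/2}}\le\Lambda$, with $\Lambda=\Lambda(\Omega,m)$.

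Let $t_2=j+2$. For small $\kappa$, \eqref{app1} gives $\norm{\pd_t\phi^\kappa}_*=\norm{\nabla(g^\kappa+\varphi)}_{L^2}\le C\delta_1$ on $[t_1,t_2]$. Also $\norm{\nabla(\varphi(t)-\varphi_1)}_{L^2}\le C\delta_1$. Hence \eqref{small} holds if $\delta_1=\delta_1(\Omega,m,\alpha)$ is small, and the solution is regular on $[j-\frac14,j+2]$.

Let $\Sigma$ be the union of $[0,1]$ and of the intervals $[j,j+1]$ with $j$ not good. Since \ref{R1} for $|t-s|\ge1$ follows from the bound on $\mu$, the theorem follows on returning to the original variables. \qed

\subsection{Proof of Theorem \ref{thm:ae}}

Here constants may depend on $\eps$ and on the solution. By \eqref{second}, $\mu\in L^2_{\mathrm{loc}}(0,\infty;H^2_N)$. Let $t_0$ be a Lebesgue point of this function at which the hypothesis of the theorem holds, and put $v_0:=\Delta\mu(t_0)$. Then
\begin{equation}\label{taylor}
\varphi(t)=\varphi(t_0)+(t-t_0)v_0+o(|t-t_0|)\quad\text{in }L^2 .
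\end{equation}
Choose times $t_1=t_0-T$ with $T\to0$ and $\mu(t_1)\to\mu(t_0)$ in $H^2$, and put $t_2=t_0+T$. By compactness of $\overline D$ and uniform convergence, all hypotheses of Proposition \ref{prop:crit} hold with $\Lambda$ independent of $T$, except possibly the second bound in \eqref{small}. To verify it, we write $o(1)$ for quantities which vanish when first $\kappa\to0$ and then $T\to0$.

By \eqref{app1}, $\norm{\pd_t\phi^\kappa}_*\le\norm{v_0}_*+o(1)$ on $[t_1,t_0+3T]$. Let $t\in[t_1,t_2]$, $t'\in[t_0+2T,t_0+3T]$ and $y:=\phi^\kappa(t')-\phi^\kappa(t)$. Monotonicity of $\beta_\kappa$ gives
\[
\big(\pd_t\phi^\kappa(t')-\pd_t\phi^\kappa(t),y\big)_*\le-\norm{\nabla y}_{L^2}^2+\int_D\big(\varphi(t')-\varphi(t)\big)y\le\tfrac14\norm{\varphi(t')-\varphi(t)}_*^2\le CT^2 .
\]
By \eqref{conv} and \eqref{taylor}, both $y/(t'-t)$ and the average of $\pd_t\phi^\kappa(t')$ over $t'$ equal $v_0+o(1)$. Dividing by $t'-t$ and averaging, we obtain $(\pd_t\phi^\kappa(t),v_0)_*\ge\norm{v_0}_*^2-o(1)$. Together with the upper bound, this shows that $\norm{\pd_t\phi^\kappa(t)-v_0}_*=o(1)$, uniformly on $[t_1,t_2]$. Therefore
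\[
\norm{\nabla(g^\kappa(t)-g_1^\kappa)}_{L^2}\le\norm{\pd_t\phi^\kappa(t)-\pd_t\phi^\kappa(t_1)}_*+\norm{\nabla(\varphi(t)-\varphi_1)}_{L^2}=o(1).
\]
As $\norm{\phi^\kappa(t)-\phi_1^\kappa}_*\le CT$, Proposition \ref{prop:crit} applies for small $T$. \qed

\section{Discussion}\label{sec:discussion}

We do not prove regularity for all positive times, and in the sense of Definition \ref{def:reg} it should not be expected. By \ref{R4}, a solution cannot be regular near a time at which an isolated component of the interfacial layer disappears, which is the basic event of Ostwald ripening. Theorem \ref{thm:main} shows that such events are confined to $\Sigma$, and in particular that they cease after a finite time. Singular points of $\Gamma(t)$ are allowed at regular times.

Two questions about the exceptional intervals remain open. The first is whether $\mu$ stays bounded there, which is the analogue of instantaneous strict separation for the logarithmic potential in three dimensions. The second is whether strict complementarity can fail on a set of times of positive measure. If it cannot, then Theorem \ref{thm:ae} shows that the regular times form an open set of full measure.

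The restriction $\alpha<\frac12$ enters through the embedding $H^2\subset C^{1/2}$ and through the decay of $J(R)$ in Section \ref{sec:liouville}. We do not claim that it is optimal.

\section{Conclusion}

For the three-dimensional Cahn--Hilliard equation with double obstacle potential, smallness of the dissipation over one microscopic time unit implies H\"older continuity of the chemical potential and strict complementarity. The regularity theory of the classical obstacle problem therefore applies at every time outside finitely many short intervals, with constants independent of the interfacial thickness. The proof reduces the estimate to a Liouville theorem with a stationary convex contact set, and treats thin contact sets by a weighted inequality for the Dirichlet-to-Neumann operator.

\end{document}
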